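\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\prog}{\mathscr{P}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\Dyck}{\mathsf{Dyck}}
\newcommand{\Pref}{\mathsf{Pref}}
\newcommand{\offset}{\mathsf{offset}}
\newcommand{\val}{\mathsf{val}}
\newcommand{\Parikh}{\mathsf{Parikh}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\EXPSPACE}{\mathsf{EXPSPACE}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bm}{\mathbf{m}}
\newcommand{\bz}{\mathbf{0}}

\title{Checking Dyck Refinement of Asynchronous Programs\\
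with Interrupts and Quiescence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Baumann, Ganardi, Majumdar, Thinniyam, and Zetzsche proved that it is
$\EXPSPACE$-complete to decide whether all traces of an asynchronous program
belong to a Dyck language. Their theorem has three restrictions: tasks are never
interrupted, tasks are context-free, and acceptance ignores the pending tasks.
The last restriction forces a correct program to keep only boundedly many
brackets open between tasks.

We remove all three restrictions at once. Our tasks are multiple context-free
and may be interrupted a bounded number of times each, and acceptance may
require an empty task buffer. We show that inclusion in the Dyck language, and
inclusion in its set of prefixes, are decidable and Ackermann-complete. If only
the second restriction is removed, Dyck inclusion stays $\EXPSPACE$-complete,
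even when the dimension of the grammar is part of the input.

The main tool is an exchange lemma, proved by reading the stack as a rational
number. It lets us merge and simplify tasks without losing a violation, until
what remains can be simulated by a vector addition system.
\end{abstract}

\section{Introduction}

An asynchronous program has a finite global state and a buffer of pending
tasks. A scheduler takes tasks from the buffer in any order. A running task can
call recursive procedures, emit events, and add tasks to the buffer~\cite{GM}.
The event sequences of the accepting runs form the language of the program, and
refinement checking asks whether this language lies inside a specification. The
basic non-regular specification is the Dyck language, where an opening bracket
acquires a resource and the matching closing bracket releases it.

Baumann, Ganardi, Majumdar, Thinniyam, and Zetzsche~\cite{source} showed that
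Dyck inclusion is $\EXPSPACE$-complete when tasks are context-free and atomic
and runs are accepted by their global state. They asked what happens if each
task may be interrupted a bounded number of times. The acceptance condition is
an equally serious restriction, as reference counting shows:
\[
\begin{array}{ll}
\texttt{main}:    & \text{spawn any number of copies of }\texttt{acquire}\\
\texttt{acquire}: & \text{emit }x;\ \text{spawn }\texttt{release}\\
\texttt{release}: & \text{emit }\bar x
\end{array}
\]
This program is correct in two senses. Every trace is a \emph{prefix} of a Dyck
word, and the trace is a Dyck word once the program is \emph{quiescent}, that
is, once the buffer is empty. The theorem of~\cite{source} covers neither
property. In fact, each of its positive instances has a bound on the number of
brackets that are open between two tasks (Remark~\ref{rem:bounded}).

We show that both properties are decidable, and Ackermann-complete, for any
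number of bracket types. The result allows a bounded number of interrupts per
task, with no bound on the number of tasks that are suspended at the same time.
It also allows tasks given by multiple context-free grammars. These grammars
describe the MSO-definable systems of bounded special treewidth, which include
the usual decidable restrictions of multi-stack automata~\cite{ABSSZ}. For atomic
tasks and acceptance by global state, we show that the $\EXPSPACE$ bound
of~\cite{source} extends to all multiple context-free grammars.

The difficulty lies in the upper bounds. The algorithm of~\cite{source} searches
for two mismatched brackets around a factor that is balanced when bracket types
are ignored. It can do so because the relevant heights are bounded. In our
setting they are unbounded, and it is even undecidable whether a program has a
balanced trace (Remark~\ref{rem:undec}). We therefore change the run first, in
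such a way that \emph{some} violation survives, though perhaps not the original
one.

\paragraph{Preserving Violations}
Read the stack as a number in base $b$, so that a push multiplies by $b$ and adds
a digit, and a pop does the opposite. The first wrong pop produces a number that
is not an integer. Changes to disjoint parts of a word contribute additively to
this number, provided that they preserve the height difference across each part.
It follows that, given three such changes, some nonempty combination of them
keeps a violation (Lemma~\ref{lem:exchange}).

\paragraph{Merging and Simplifying Tasks}
Two similar tasks can be replaced by a large one that is scheduled early and a
small one that is scheduled late. In a run with many large tasks, Ramsey's
theorem provides three such merges that do not interfere. Hence some violating
run has boundedly many large tasks. A second use of the exchange lemma turns
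each of these into a product of powers of fixed words. A vector addition system
with states can simulate the resulting runs.

\paragraph{Related Work}
The closest result is the theorem of~\cite{source}. That paper also shows that
inclusion in the Dyck prefixes is Ackermann-complete for vector addition
systems, which gives one of our lower bounds. For atomic context-free tasks,
decidability of our problems follows from the reachability algorithm for
pushdown vector addition systems of Guttenberg, Keskin, and Meyer~\cite{GKM},
with a hyper-Ackermannian bound. That route has only one stack available, so it
covers neither interrupts nor multiple context-free tasks.

Dyck inclusion for a fixed set of context-bounded threads is treated
in~\cite{popl23}. Context bounds for dynamically created threads were introduced
in~\cite{ABQ}. Our merging step adapts the token shifting of Baumann, Majumdar,
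Thinniyam, and Zetzsche~\cite{BMTZ}, who use it to decide reachability. What we
add is a way to merge while keeping a Dyck violation.

For a single grammar or transducer, without a task buffer, Dyck inclusion is
studied in~\cite{TM,MS,LLS}. It is undecidable for indexed
languages~\cite{Kob}, so our results cannot extend to higher-order tasks. The
exchange lemma resembles in form the test set lemma of Karhum\"aki, Plandowski,
and Rytter~\cite{KPR}, which concerns equality of morphisms.

\section{Language-Theoretic Preliminaries}

\paragraph{General Definitions}
We write $|w|_a$ for the number of occurrences of the letter $a$ in $w$, and
$\Parikh(w)$ for the vector of these numbers. Two tuples of words are
\emph{equivalent} if corresponding components have the same Parikh image. The
morphism $\pi_\Sigma$ erases all letters outside $\Sigma$. A bound is
\emph{elementary} if it is a tower of exponentials of fixed height.

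\paragraph{Multiple Context-Free Grammars}
In a \emph{multiple context-free grammar} (MCFG)~\cite{SMFK}, every nonterminal
$A$ has a \emph{dimension} $k\ge0$ and generates a set $L(A)$ of $k$-tuples of
words. A production of \emph{rank} $r\ge 0$ has the form
\[
A(\alpha_1,\dots,\alpha_k)\leftarrow B_1(\vec y_1),\dots,B_r(\vec y_r).
\]
Here $\vec y_i$ has one variable for each component of the \emph{premise} $B_i$,
and all variables are distinct. The $\alpha_j$ are words over terminals and these
variables, and each variable occurs at most once in $\alpha_1\cdots\alpha_k$. The
sets $L(A)$ are the least sets such that substituting tuples from the $L(B_i)$
for the $\vec y_i$ gives a tuple in $L(A)$. Context-free grammars are the case of
dimension one. The \emph{size} of a grammar is the length of its description.

The nodes of a \emph{derivation tree} are labelled by productions. Its
\emph{yield} is the tuple that it derives, and its \emph{height} is the number of
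nodes on a longest branch. A \emph{context} is a derivation tree in which one
subtree has been replaced by a hole; the hole does not count as a node. A
\emph{pump} is a context whose root and hole have the same nonterminal.

A grammar is \emph{non-deleting} if every variable of every production occurs
exactly once in $\alpha_1\cdots\alpha_k$. We can achieve this by introducing a
nonterminal $(A,I)$ for each set $I$ of components of $A$, which generates the
projection of $L(A)$ to $I$. The size grows at most exponentially, and dimension
and rank do not grow.

\paragraph{Dyck Language}
Let $X$ be a set of opening brackets, $\bar X=\{\bar x\mid x\in X\}$, and
$\Sigma=X\cup\bar X$. Words act on stacks in $X^*$: the letter $x$ pushes $x$,
and $\bar x$ pops $x$ and is undefined unless $x$ is on top. Every word thus acts
as an \emph{injective} partial map. The language $\Pref_X$ consists of the words
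that are defined on the empty stack, and $\Dyck_X$ of those that map it to the
empty stack.

Let $\offset(w)$ be the number of opening brackets in $w$ minus the number of
closing brackets. A word is \emph{level} if its offset is zero and no prefix has
negative offset. A level word fixes every stack on which it is defined.
Considering the first failing pop, or else the top of the final stack, gives the
following classical description of violations, cf.~\cite{RS}.

\begin{lemma}\label{lem:violation}
A word lies outside $\Pref_X$ if and only if it has the form $uyv\bar zu'$ or
$v\bar zu'$, where $v$ is level, $y,z\in X$, and $y\ne z$. It lies outside
$\Dyck_X$ if and only if it has one of these forms or the form $uyv$ with $y\in X$
and $v$ level.
\end{lemma}

\paragraph{Vector Addition Systems}
A \emph{vector addition system with states} (VASS) is a finite automaton with
counters over $\N$. A transition reads a letter or $\varepsilon$ and changes at
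most one counter, by one. Unless stated otherwise, a VASS accepts by going from
the initial to the final state with all counters zero at both ends. Emptiness is
Ackermann-complete~\cite{LS,CO,Ler}, and this complexity class is closed under
elementary reductions.

By Lemma~\ref{lem:violation}, the complements of $\Pref_X$ and $\Dyck_X$ are each
accepted by a VASS with one counter, which guesses $v$ and tracks the offset
inside $v$. We call it the \emph{monitor}.

\section{Asynchronous Programs with Interrupts}\label{sec:programs}

A \emph{program} $\prog=(Q,\Sigma,\Gamma,\cG,\Delta,q_0,q_f,\gamma_0)$ has a
finite set $Q$ of global states with $q_0,q_f\in Q$, events $\Sigma=X\cup\bar X$,
a finite set $\Gamma$ of handler names with $\gamma_0\in\Gamma$, and an MCFG
$\cG$ over $\Sigma\cup\Gamma$. The finite set $\Delta$ consists of \emph{rules}
\[
\bigl(a,A,(q_1,q_1'),\dots,(q_j,q_j')\bigr),
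\]
where $a\in\Gamma$ and $A$ is a nonterminal of dimension $j\ge1$. Such a rule
executes an instance of $a$ in $j$ steps, that is, with $j-1$ interrupts. The
$s$-th step moves the global state from $q_s$ to $q_s'$ and produces the $s$-th
component of a tuple in $L(A)$. Each handler name in that word spawns an
instance.

Formally, a \emph{run} consists of words
$w_1,\dots,w_\ell\in(\Sigma\cup\Gamma)^*$, states $g_0,\dots,g_\ell$ with
$g_0=q_0$, and a partition of the set $[1,\ell]$ of \emph{steps} into
\emph{tasks}, each labelled by a rule. We require:
\begin{description}
\item[(R1)] A task labelled by the rule above has $j$ steps $i_1<\dots<i_j$, with
$(w_{i_1},\dots,w_{i_j})\in L(A)$ and $(g_{i_s-1},g_{i_s})=(q_s,q_s')$ for all
$s$. We say that step $i_1$ \emph{consumes} $a$.
\item[(R2)] For all $i\in[1,\ell]$ and $a\in\Gamma$, at most
$|\gamma_0w_1\cdots w_{i-1}|_a$ of the steps $1,\dots,i$ consume~$a$.
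\end{description}
The run is \emph{accepting} if $g_\ell=q_f$. It is \emph{quiescent} if each
$a\in\Gamma$ is consumed exactly $|\gamma_0w_1\cdots w_\ell|_a$ times. Its
\emph{trace} is $\pi_\Sigma(w_1\cdots w_\ell)$. Let $L(\prog)$ be the set of
traces of accepting runs, and $L_0(\prog)$ that of quiescent accepting runs. A
program is \emph{atomic} if $j=1$ in every rule. The programs of~\cite{source}
are the atomic programs with a context-free grammar, and their language is
$L(\prog)$.

Recursive threads with at most $\kappa$ interrupts each, as in~\cite{BMTZ},
translate into this model in elementary time. For each handler and each sequence
of $j\le\kappa+1$ state pairs, the words $w_1\#\cdots\#w_j$ that the thread can
produce form a context-free language. Splitting each nonterminal according to the
number of separators below it gives an MCFG for the tuples $(w_1,\dots,w_j)$. If
threads may be left unfinished, we add rules for their partial executions.

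\begin{theorem}[Main Theorem]\label{thm:main}
Consider the four problems of deciding, for a given program $\prog$, whether
\[
L(\prog)\subseteq\Dyck_X,\qquad L(\prog)\subseteq\Pref_X,\qquad
L_0(\prog)\subseteq\Dyck_X,\qquad L_0(\prog)\subseteq\Pref_X .
\]
\begin{enumerate}
\item All four problems are decidable and Ackermann-complete.
\item For atomic programs, the first problem is $\EXPSPACE$-complete and the
other three remain Ackermann-complete.
\end{enumerate}
\end{theorem}

The set $X$, the number of interrupts, and the dimension and rank of the grammar
are all part of the input.

\paragraph{Lower Bounds}
$\EXPSPACE$-hardness is part of~\cite[Theorem~3.1]{source}. For
Ackermann-hardness, take a VASS $\cV$, ignore its letters, and use its states as
global states. Add a new final state, entered from the old one by a task of
$\gamma_0$ that emits $\bar x$ and spawns nothing. We simulate the counters in
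two ways.

In the first, each counter is a handler name. A decrement of $a$ is an atomic
task of $a$. Any other transition is an atomic task of $\gamma_0$ that spawns
$\gamma_0$ and the incremented counter, if there is one. Then
$L_0(\prog)=\{\bar x\}$ if $\cV$ accepts some word, and $L_0(\prog)=\emptyset$
otherwise. This covers the last two problems.

In the second, $\gamma_0$ is the only handler. Each transition without an update
gives a rule with one step. Each pair of an increment and a decrement of the same
counter gives a rule with two steps. The first step of each of these rules spawns
$\gamma_0$. A path of $\cV$ leads from zero counters to zero counters exactly if
its increments can be matched bijectively with later decrements of the same
counter. So now $L(\prog)$ is $\{\bar x\}$ or $\emptyset$, which covers the first
problem.

Finally, inclusion in $\Pref_{\{x\}}$ is Ackermann-hard for VASS that accept by
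final state alone~\cite[Appendix~A]{source}. The first simulation, with the
letters kept and without the new final state, turns such a VASS into an atomic
program with the same language. This covers the second problem.

The lower bound for the first problem uses that started tasks must finish. For
the special case in which every task may be abandoned, our upper bound for that
problem applies, but we do not claim that it is tight.

\paragraph{Conventions}
Let $n$ be the size of $\prog$. \emph{Exponential} means $2^{\poly(n)}$, and
\emph{doubly exponential} means $2^{2^{\poly(n)}}$. A grammar is \emph{moderate}
if it is non-deleting, its size is at most exponential, and its dimension and
rank are polynomial. We may assume that $\cG$ is moderate.

Fix $K\in\{\Dyck_X,\Pref_X\}$. Handler names have offset zero and leave the stack
unchanged. A word $w\in(\Sigma\cup\Gamma)^*$ is \emph{bad} if
$\pi_\Sigma(w)\notin K$, and a run is bad if $w_1\cdots w_\ell$ is bad.

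\section{Preserving Dyck Violations}\label{sec:exchange}

Replacing factors of a bad word by words of the same offset may repair it. The
next lemma says that three independent repairs cannot succeed in all
combinations.

\begin{lemma}[Exchange Lemma]\label{lem:exchange}
Let $w=u_1\cdots u_m$ be bad, let $u_1',\dots,u_m'$ be words with
$\offset(u_i')=\offset(u_i)$, and let $I_1,I_2,I_3\subseteq[1,m]$ be pairwise
disjoint. For $S\subseteq\{1,2,3\}$, let $w_S$ arise from $w$ by replacing $u_i$
with $u_i'$ for all $i\in\bigcup_{c\in S}I_c$. Then $w_S$ is bad for some
$S\neq\emptyset$.
\end{lemma}

\begin{proof}
We may assume that all words are over $\Sigma$. If $w\in\Pref_X$, then
$K=\Dyck_X$ and $\offset(w)\neq0$, so every $w_S$ is bad. Assume that
$w\notin\Pref_X$.

Put $b=|X|+1$ and identify $X$ with the digits $1,\dots,b-1$. Define
$\val\colon\Sigma^*\to\mathbb{Q}$ by
\[
\val(\varepsilon)=0,\qquad \val(ux)=b\cdot\val(u)+x,\qquad
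\val(u\bar x)=\frac{\val(u)-x}{b}.
\]
Induction on $v$ gives
\begin{equation}\label{eq:val}
\val(uv)=b^{\offset(v)}\,\val(u)+\val(v).
\end{equation}
For $u\in\Pref_X$, the number $\val(u)$ is the integer whose base-$b$ digits are
the stack after $u$. Its residue modulo $b$ is the top of the stack, or $0$ if
the stack is empty. Let $t$ be the shortest prefix of $w$ outside $\Pref_X$. It
ends in a letter $\bar x$ such that $x$ is not on top of the stack, so
$\val(t)\notin\Z$.

Write $t=u_1\cdots u_{h-1}t'$, where $t'$ is a prefix of $u_h$. The index $h$
lies in at most one of the three sets, so we may assume $h\notin I_1\cup I_2$.
For $S\subseteq\{1,2\}$, carrying out the replacements in $u_1\cdots u_{h-1}$
turns $t$ into a prefix $t_S$ of $w_S$. By~\eqref{eq:val},
\[
\val(t)=\val(t')+\sum_{i<h}b^{o_i}\,\val(u_i),\qquad\text{where }
o_i=\offset(u_{i+1}\cdots u_{h-1}t').
\]
The replacements do not change the exponents $o_i$. Those in $I_1$ and those in
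$I_2$ therefore change disjoint sets of summands, and
\[
\val(t)=\val(t_{\{1\}})+\val(t_{\{2\}})-\val(t_{\{1,2\}}).
\]
Hence $\val(t_S)\notin\Z$ for some nonempty $S$. Then $t_S\notin\Pref_X$. As
$\Pref_X$ is prefix-closed and contains $K$, the word $w_S$ is bad.
\end{proof}

\section{Checking Dyck Inclusion for Programs with Interrupts}\label{sec:general}

This section proves the Ackermann upper bounds. We show that a bad run can be
brought into a normal form, and that a VASS generates the traces of the runs in
normal form.

\subsection{Replacing grammars by patterns}

A \emph{pattern} $p$ with variables $e_1,\dots,e_r$ is a tuple of expressions.
Each expression is a concatenation of words and of powers $u^{e_i}$, where $u$ is
a word. A variable may occur several times, as in $(x^{e_1}a^{e_2},\bar x^{e_1})$.
The size of $p$ is the length of its description. Every $\be\in\N^r$ gives a
tuple of words $p(\be)$, called an \emph{instance}, with components $p_s(\be)$.
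Parikh images are affine and monotone in $\be$, so
\begin{equation}\label{eq:affine}
\begin{aligned}
\Parikh(p_s(\be+\be'))+\Parikh(p_s(\bz))&=\Parikh(p_s(\be))+\Parikh(p_s(\be')),\\
\Parikh(p_s(\be+\be'))&\ge\Parikh(p_s(\be)).
\end{aligned}
\end{equation}
A \emph{pattern set} for a nonterminal $A$ is a finite set of patterns whose
instances all lie in $L(A)$, and each of which has at most doubly exponential
size and at most exponentially many variables.

We need two pattern sets. The first comes from Parikh's theorem~\cite{Par}; for
context-free languages, Parikh-equivalent bounded subsets are well
known~\cite{GMM}. The second also preserves violations. Both are constructed in
Section~\ref{sec:patterns}.

\begin{lemma}\label{lem:parikh}
For a nonterminal $A$ of a moderate grammar, one can compute in elementary time a
pattern set $\Phi(A)$ such that every tuple in $L(A)$ is equivalent to an
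instance of a pattern in $\Phi(A)$.
\end{lemma}

\begin{theorem}\label{thm:patterns}
For a nonterminal $A$ of $\cG$, one can compute in elementary time a pattern set
$\Pi(A)$ with the following property. Let $(w_1,\dots,w_j)\in L(A)$, and let
$v_0,\dots,v_j$ be words such that $v_0w_1v_1\cdots w_jv_j$ is bad. Then some
instance $(w_1',\dots,w_j')$ of a pattern in $\Pi(A)$ is equivalent to
$(w_1,\dots,w_j)$ and makes $v_0w_1'v_1\cdots w_j'v_j$ bad.
\end{theorem}

\subsection{Merging tasks}

Consider a task whose rule has the nonterminal $A$. We call the task
\emph{light} if its tuple is $p(\bz)$ for some $p\in\Phi(A)$, and \emph{heavy}
otherwise.

\begin{proposition}\label{prop:merge}
One can compute in elementary time a number $E$ with the following property. If
$\prog$ has a bad accepting run, then it has one with at most $E$ heavy tasks.
The same holds for bad quiescent accepting runs.
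\end{proposition}

\begin{proof}
Take a run of the required kind with as few heavy tasks as possible. Assign to
each heavy task a pattern $p\in\Phi(A)$ that has an instance equivalent to its
tuple. Group the heavy tasks by rule and pattern, and order each group by first
steps. Colour each pair in a group by the way in which the steps of the earlier
and the later task interleave. If the tasks have $j\le n$ steps, there are at
most $4^j$ colours.

Let $E$ be the number of possible groups times an elementary upper bound on the
Ramsey number for $4^n$ colours and cliques of size six. Suppose that there are
more than $E$ heavy tasks. Then some group contains tasks $\tau_1,\dots,\tau_6$,
in this order, all of whose pairs have the same colour. Let $p$ be their pattern,
and let the tuple of $\tau_h$ be equivalent to $p(\be_h)$.

\emph{The merges.} For $c\in\{1,2,3\}$ and $s\in[1,j]$, let $J_{c,s}$ be the
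closed interval of steps whose endpoints are the $s$-th steps of $\tau_{2c-1}$
and $\tau_{2c}$. Merge number $c$ replaces these two tasks by two new tasks with
the same rule:
\begin{itemize}
\item the left endpoints of $J_{c,1},\dots,J_{c,j}$, with the tuple
$p(\be_{2c-1}+\be_{2c})$;
\item the right endpoints of $J_{c,1},\dots,J_{c,j}$, with the tuple $p(\bz)$.
\end{itemize}
The pointwise minimum and maximum of two strictly increasing sequences are
strictly increasing. Both endpoints of $J_{c,s}$ carry the same pair of states.
Thus (R1) still holds, and the same steps consume the same handlers as before.
By~\eqref{eq:affine}, the Parikh image at the left endpoint of $J_{c,s}$ does not
decrease, and the sum of the Parikh images at its two endpoints is unchanged. So
spawns only move to earlier steps, and their total is preserved. Hence (R2),
acceptance, and quiescence are preserved.

The second new task is light. Performing any nonempty set of the three merges
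therefore gives a run with fewer heavy tasks. It remains to show that one of
these runs is bad.

\emph{The merges are independent.} Let $J_c=\bigcup_sJ_{c,s}$. If
$h\notin\{2c-1,2c\}$, then $\tau_h$ interleaves with $\tau_{2c-1}$ in the same
way as with $\tau_{2c}$. Each step of $\tau_h$ thus lies on the same side of both
endpoints of $J_{c,s}$, and so outside $J_{c,s}$. If two intervals meet, then one
contains an endpoint of the other. It follows that $J_1,J_2,J_3$ are pairwise
disjoint.

Split each $J_c$ into maximal intervals of consecutive steps. For every $s$, such
an interval contains both endpoints of $J_{c,s}$ or neither. So merge number $c$
preserves the offset of the word produced during the interval, and it changes no
word outside $J_c$. Factorize $w_1\cdots w_\ell$ at the boundaries of these
intervals, and let $I_c$ index the factors that come from $J_c$. By
Lemma~\ref{lem:exchange}, some nonempty set of merges gives a bad run. This
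contradicts minimality.
\end{proof}

\subsection{The algorithm}

Call a run \emph{normal} if all its tasks are light, apart from at most $E$
\emph{special} tasks whose tuples are instances of patterns in the respective
sets $\Pi(A)$.

Take the run given by Proposition~\ref{prop:merge} and apply
Theorem~\ref{thm:patterns} to its heavy tasks, one after another. Each
application keeps the run bad and preserves the Parikh image of every step.
Hence, if there is a bad accepting run, there is a normal one, and likewise for
quiescent accepting runs.

\begin{proposition}\label{prop:vass}
One can compute in elementary time VASS $\cV$ and $\cV_0$ that accept exactly the
traces of the normal accepting runs and of the normal quiescent accepting runs,
respectively.
\end{proposition}

\begin{proof}
The VASS stores the global state in its control and has a counter for each
handler name. It simulates the steps of a run one at a time. The first step of a
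task begins by decrementing the counter of its handler. To \emph{perform} a word,
the VASS reads its events and increments the counters of its handler names.

For each rule with $j$ steps, each of its finitely many light tuples, and each
$s\in[1,j-1]$, a counter holds the number of such tasks that have completed
exactly $s$ steps. Step $s$ of such a task decrements counter $s-1$ if $s>1$,
performs the $s$-th word of the tuple, and increments counter $s$ if $s<j$.

At the start, the VASS chooses at most $E$ special tasks, with their rules and
patterns. Its control stores this choice and the progress of each of these tasks.
Every occurrence of a power in a special task has its own counter. For each
variable of each special task, an initial loop increments the counters of all its
occurrences together. A power $u^{e_i}$ is performed by a loop that decrements
its counter and performs $u$. This loop is entered only once in the whole run.
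Since its counter must be zero at the end, it is iterated exactly $e_i$ times.

The VASS may move to its final state between two steps, when the global state is
$q_f$ and all special tasks are complete. Acceptance with zero counters then says
that all light tasks are complete and that the run is quiescent. This defines
$\cV_0$. For $\cV$, add loops at the final state that decrement the handler
counters.
\end{proof}

\begin{proof}[Proof of the Ackermann upper bounds in Theorem~\ref{thm:main}]
We have shown that $L(\prog)\subseteq K$ if and only if $L(\cV)\subseteq K$, and
that $L_0(\prog)\subseteq K$ if and only if $L(\cV_0)\subseteq K$. The algorithm
builds the relevant VASS, forms its product with the monitor for $K$, and tests
the product for emptiness. This is an elementary reduction to VASS emptiness.
\end{proof}

\begin{remark}\label{rem:undec}
One cannot treat the monitor as an arbitrary one-counter VASS and decide its
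intersection with the program directly: whether
$L(\prog)\cap\Dyck_{\{x\}}\neq\emptyset$ is undecidable. Take a machine with one
register that can be multiplied by, divided by, and tested for divisibility by
$2$ and $3$. Halting from the value $1$ is undecidable~\cite{Min}. Each
instruction is a finite union of relations
$\{(\alpha e+\beta,\alpha'e+\beta')\mid e\in\N\}$. Simulate a move from $m$ to
$m'$ by a task with the four steps
\[
\bar x^{m}x^{2m},\qquad \bar x^{m},\qquad x^{m'},\qquad \bar x^{2m'}x^{m'} .
\]
These tuples are generated by an MCFG. Let the third step also spawn the next
task. The global state follows the control of the machine, and it makes the last
two steps of each task alternate with the first two of the next. The first task
has only the last two steps, with $m'=1$, and the last task has only the first
two. The trace is a product of blocks
$x^{m'}\cdot\bar x^{m}x^{2m}\cdot\bar x^{2m'}x^{m'}\cdot\bar x^{m}$, where $m'$
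is the output of one task and $m$ the input of the next. Each block has offset
zero and is level exactly if $m=m'$. So some trace is a Dyck word if and only if
the machine halts.
\end{remark}

\section{Checking Dyck Inclusion for Atomic Programs}\label{sec:atomic}

We now prove the $\EXPSPACE$ upper bound. Throughout this section, $\prog$ is
atomic, $K=\Dyck_X$, and $d=|\Gamma|$. A \emph{configuration}
$(q,\bm)\in Q\times\N^\Gamma$ records the global state and the pending handlers.
It \emph{covers} $(q,\bm')$ if $\bm\ge\bm'$. To \emph{cap} a vector or a
configuration at $b$ is to replace every larger entry by $b$.

\subsection{Bounding the number of tasks}

Nothing in this subsection depends on how the language of a rule is given. We
start with the bound of Rackoff~\cite{Rac}, as improved by K\"unnemann et
al.~\cite{KMSSW}. We repeat their argument because our steps can spawn
arbitrarily many handlers.

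\begin{lemma}\label{lem:rackoff}
Let $b\ge1$. If a configuration with entries at most $b$ can be covered starting
from a configuration $c$, then it can be covered from $c$ in at most
$(2|Q|+b)^{4^d}$ steps.
\end{lemma}

\begin{proof}
Fix the target. For $I\subseteq\Gamma$, an \emph{$I$-run} ignores all counters
outside $I$. Let $\ell_i$ be the supremum of the lengths of shortest covering
$I$-runs, over all $I$ with $|I|\le i$ and all starting points that admit one.
Put $x_i=\ell_i+b$ and $y=2|Q|+b$. Then $x_0\le y$.

Let $|I|=i\ge1$. Call a configuration \emph{thin} if its sorted entries
$m_1\le\dots\le m_i$ satisfy $m_h<x_{h-1}$ for all $h$. There are at most
$|Q|\,i!\,x_0\cdots x_{i-1}$ thin configurations, and a shortest covering run
repeats none. At the first configuration that is not thin, say with
$m_h\ge x_{h-1}$, we can continue with a shortest covering run for the $h-1$
smallest counters. It has at most $\ell_{h-1}$ steps and each consumes one
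handler, so the other counters stay at least $b$. Therefore
\[
x_i\le|Q|\,i!\,x_0\cdots x_{i-1}+x_{i-1}\le y^{1+2^i}x_0\cdots x_{i-1}.
\]
Since $1+2^i+(4^i-1)/3\le4^i$ for $i\geq 1$, induction gives $x_i\le y^{4^i}$.
\end{proof}

Put $R_1=(2|Q|+1)^{4^d}$, $R_2=(2|Q|+R_1+1)^{4^d}$, and $R=R_1+R_2+1$. Then
$R\le(2|Q|)^{2^{O(d)}}$.

\begin{lemma}\label{lem:few}
If $\prog$ has a bad accepting run, then it has one with at most $R$ steps.
\end{lemma}

\begin{proof}
Suppose that no accepting run with at most $R$ steps is bad. Consider any
accepting run, with words $w_1,\dots,w_\ell$ and configurations
$c_0,\dots,c_\ell$. Let $\hat c_i$ be $c_i$ capped at $R_1+1$. By
Lemma~\ref{lem:rackoff}, we can choose
\begin{itemize}
\item at most $R_1$ steps that lead from $c_i$ to $q_f$, producing a word $v_i$;
\item at most $R_2$ steps that cover $\hat c_i$ from $c_0$, producing a word
$u_i$.
\end{itemize}
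We take $u_0=v_\ell=\varepsilon$. A sequence of at most $R_1+1$ steps that is
possible from $c_i$ is possible from every configuration covering $\hat c_i$. So
$u_iv_i$ and $u_{i-1}w_iv_i$ come from accepting runs with at most $R$ steps, and
both map the empty stack to itself.

Let $s_i$ be the stack after $u_i$. As $v_i$ acts injectively, $w_i$ maps
$s_{i-1}$ to $s_i$. Both $s_0$ and $s_\ell$ are empty, so the run is not bad.
\end{proof}

\begin{remark}\label{rem:bounded}
The word $v_i$ can be chosen to depend only on $\hat c_i$. If
$L(\prog)\subseteq\Dyck_X$, then it determines the stack after $w_1\cdots w_i$.
Hence only finitely many stacks occur between the tasks of accepting runs.
\end{remark}

A \emph{plan} is a sequence of $\ell\le R$ pairs
$(\delta_i,\bm_i)\in\Delta\times[0,R]^\Gamma$ that leads from the initial
configuration to $q_f$ if step $i$ follows the rule $\delta_i$ and spawns exactly
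$\bm_i$. Let $L_i$ be the set of words of $\delta_i$ that spawn at least $\bm_i$.
We consider only plans in which every $L_i$ is nonempty. Each choice of words
from $L_1,\dots,L_\ell$ gives an accepting run. Conversely, every accepting run
with at most $R$ steps arises in this way, as we see by capping its spawn vectors
at $R$.

\begin{lemma}\label{lem:one}
For each plan, fix arbitrary words $z_i\in L_i$. Then
$L(\prog)\not\subseteq\Dyck_X$ if and only if, for some plan and some $i$, the
set $z_1\cdots z_{i-1}L_iz_{i+1}\cdots z_\ell$ contains a bad word.
\end{lemma}

\begin{proof}
Such a word comes from an accepting run. Conversely, suppose that there is no
such word, and consider a plan. Then $z_1\cdots z_\ell$ is not bad. Let $s_i$ be
the stack after $z_1\cdots z_i$. Since $z_{i+1}\cdots z_\ell$ acts injectively,
every word of $L_i$ maps $s_{i-1}$ to $s_i$. So $L_1\cdots L_\ell$ contains no
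bad word, and Lemma~\ref{lem:few} gives $L(\prog)\subseteq\Dyck_X$.
\end{proof}

\subsection{Bounding the size of tasks}

\begin{proposition}\label{prop:small}
If $L(\prog)\not\subseteq\Dyck_X$, then there is a bad accepting run whose words
and derivation trees have at most doubly exponential total size.
\end{proposition}

\begin{proof}
Each language $L_i$ of a plan contains a word of at most doubly exponential
length. Indeed, it contains an instance $p(\be)$ from Lemma~\ref{lem:parikh}, and
we can cap $\be$ at $R$: a letter count that changes remains at least $R$. Use
such words as the $z_i$ in Lemma~\ref{lem:one}. We get a plan and a word
$w\in L_i$ such that $z_1\cdots z_{i-1}wz_{i+1}\cdots z_\ell$ is bad. By
Theorem~\ref{thm:patterns}, we may assume that $w=p(\be)$ with $p\in\Pi(A)$,
where $A$ is the nonterminal of $\delta_i$. The whole trace is then an instance
of a pattern of doubly exponential size with exponentially many variables.

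By Lemma~\ref{lem:violation}, the trace has a violation consisting of a level
factor $v$ and at most two adjacent letters. If such a letter lies in a power
$u^{e}$, rewrite the power as $u^{e'}uu^{e''}$, with new variables and the
equation $e=e'+1+e''$. This adds at most four variables, and $v$ is now itself a
concatenation of words and powers. Add the following constraints, all of which
hold for the present values:
\begin{itemize}
\item each variable is zero or is positive, according to its present value;
\item $p(\be)$ spawns at least $\bm_i$;
\item $v$ is level.
\end{itemize}
The last condition is a conjunction of linear constraints. For within a power,
the offset at a given position of $u$ is an affine function of the number of the
copy, so it suffices to check the first and the last copy.

Every solution of this system in natural numbers gives a bad accepting run. A
system of linear inequalities with $r\ge2$ variables and integer coefficients and
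constants bounded by $M$ that has an integer solution has one with entries
bounded by $(rM)^{O(r)}$, whatever the number of
inequalities~\cite[Theorem~17.1]{Sch}. Here $r$ is exponential and $M$ is doubly
exponential. So there is a bad accepting run with at most $R$ steps whose words
have doubly exponential total length $H$.

Take a smallest derivation tree for one of these words. Let $N$ be the size of
$\cG$ and $k$ its largest dimension. No branch repeats a nonterminal with the
same tuple. All components of these tuples are factors of the word, because $\cG$
is non-deleting. So the height is at most $N(H+1)^{2k}$. The nodes whose tuples
contain a letter lie on at most $H$ branches. All other nodes lie in subtrees
that yield only empty words, and these have height at most $N$. The tree
therefore has at most doubly exponentially many nodes.
\end{proof}

\subsection{The algorithm}

\begin{proof}[Proof of the $\EXPSPACE$ upper bound in Theorem~\ref{thm:main}]
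Let $S$ be the bound from Proposition~\ref{prop:small}. Consider the finite
automaton over $\Sigma\cup\Gamma$ whose states consist of a state of the monitor,
a value of its counter, and a vector of pending handlers, with all numbers at
most $S+1$. Events drive the monitor, and handler names increment the vector. A
state takes exponential space.

An \emph{item} consists of a nonterminal $B$, a number $s\le S$, and a pair of
automaton states for each component of $B$. It is \emph{true} if $B$ has a
derivation tree with $s$ nodes such that each component of the yield leads
between the corresponding states. To verify an item, guess a production and items
for its premises whose numbers add up to $s-1$. Check that their state pairs fit
together with the terminals of the production. Verify all premises but one with
the largest number recursively. Then continue with the remaining premise in place
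of the current item. Each recursive call at least halves $s$, so the recursion
depth is $O(\log S)$, and exponential space suffices.

The algorithm guesses a run rule by rule. For each rule, it updates the global
state, removes the consumed handler from the vector, guesses the next automaton
state, and verifies a corresponding item. It reports a violation if it reaches
$q_f$ and the monitor accepts. This decides non-inclusion in nondeterministic
exponential space, and Savitch's theorem finishes the proof.
\end{proof}

Lemmas~\ref{lem:few} and~\ref{lem:one} have two further consequences. The first
identifies the task languages for which the problem of~\cite{source} is
decidable, in analogy with the characterization for safety in~\cite{MTZ}.

\begin{corollary}
Let $\cC$ be a class of languages that is effectively closed under rational
transductions. Then $L(\prog)\subseteq\Dyck_X$ is decidable for atomic programs
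whose rules carry languages from $\cC$ if and only if Dyck inclusion is decidable
for languages in $\cC$.
\end{corollary}

\begin{proof}
A language of $\cC$ is the language of a program with a single task. For the
converse, a language of $\cC$ is empty exactly if its image under the
transduction that sends every word to $\bar x$ lies in $\Dyck_X$. So emptiness,
and hence membership, is decidable for $\cC$. The languages $L_i$ of a plan are
effectively in $\cC$. We can therefore list the plans, find words $z_i$, and
check the finitely many conditions of Lemma~\ref{lem:one}.
\end{proof}

The second sharpens the theorem of~\cite{source} in its original setting.

\begin{corollary}
For atomic programs with a context-free grammar and $d$ handler names,
$L(\prog)\subseteq\Dyck_X$ is decidable in time $n^{2^{O(d)}}$. In particular,
the time is polynomial for fixed $d$.
\end{corollary}

\begin{proof}
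Bring the grammar into binary form. A product construction gives nonterminals
$A_{\bm}$, for $\bm\in[0,R]^\Gamma$, that generate the words $\pi_\Sigma(w)$ such
that $w\in L(A)$ and the spawn vector of $w$, capped at $R$, is $\bm$. Add
nonterminals $[q,\bm]$ and productions $[q_f,\bm]\to\varepsilon$. For each rule
$(a,A,(q,q'))$ and all $\bm,\bm'$ with $\bm(a)\ge1$, add
$[q,\bm]\to A_{\bm'}[q',\bm'']$, where $\bm''$ is $\bm-\Parikh(a)+\bm'$ capped at
$R$. Start from the initial configuration. This grammar generates a subset of
$L(\prog)$ that contains the traces of all accepting runs with at most $R$ steps.
By Lemma~\ref{lem:few}, it suffices to test it for Dyck inclusion. Its size is
$n^{2^{O(d)}}$, and Dyck inclusion for context-free grammars takes polynomial
time~\cite{TM}.
\end{proof}

\section{Computing Patterns and the Proof of Theorem~\ref{thm:patterns}}
\label{sec:patterns}

We first construct patterns that preserve Parikh images. We then apply that
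construction to contexts and use the exchange lemma to bound the height of
derivation trees.

\subsection{Preserving Parikh images}

\begin{proof}[Proof of Lemma~\ref{lem:parikh}]
Replace each nonterminal $B$ by the pairs $(B,f)$, where $f$ maps each component
of $B$ to the component of $A$ in which it ends up. The root is
$(A,\mathrm{id})$, and the annotation of the head of a production determines
those of its premises. The new grammar is moderate; let $N$ be its size. Two of
its derivation trees with root $(A,\mathrm{id})$ have equivalent yields if they
use each production equally often.

\emph{Step I: Removing pumps.} Let $T$ be such a tree. Mark one node for each
nonterminal that occurs in $T$. While the height exceeds $N(N+1)$, pick a subtree
of height $N(N+1)+1$. Some nonterminal occurs $N+2$ times on a longest branch of
this subtree, which gives $N+1$ pumps with no nodes in common. One of them has no
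marked node, and we cut it out. We end with a tree $T_0$ that contains all
nonterminals of $T$. The tree $T_0$ and each removed pump have at most doubly
exponential size.

\emph{Step II: Using few pumps.} Eisenbrand and Shmonin~\cite{ES} showed that a
nonnegative integer combination of vectors in $\Z^N$ with entries bounded by $M$
is also such a combination of at most $2N\log_2(4NM)$ of them. Apply this to the
vectors that count the productions in the removed pumps. We obtain exponentially
many removed pumps $P_1,\dots,P_r$ and numbers $m_1,\dots,m_r$ such that
inserting $P_1^{m_1},\dots,P_r^{m_r}$ at suitable nodes of $T_0$ restores the
production counts of $T$. Powers inserted at the same node are placed one above
the other.

\emph{Step III: Evaluating powers.} A pump $P$ acts on tuples by substituting
variables $y_1,\dots,y_l$. Let $g(i)$ be the component in which it places $y_i$.
Put $h=k!$, where $k$ is the largest dimension in the grammar. The corresponding
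map for $P^h$ is $g^h$, which is idempotent and so fixes its image pointwise.
Hence a component of $P^h$ outside this image is a constant word. A component $s$
in the image contains $y_s$, and its other variables $y_i$ have indices outside
the image. After one application of $P^h$, those variables have constant values.
So there are words $\alpha_s,\beta_s$, empty for $s$ outside the image, such that
for all tuples $\vec w$ and all $e\in\N$,
\[
\bigl(P^{h(e+1)}(\vec w)\bigr)_s=\alpha_s^{\,e}\,\bigl(P^h(\vec w)\bigr)_s\,
\beta_s^{\,e}.
\]
Keep each $m_i<h$ fixed. Write each other $m_i$ as $he_i+m_i'$ with a fixed
$m_i'\in[h,2h-1]$, and regard $e_i$ as a variable. Evaluating the tree from the
leaves upwards expresses its yield as a pattern in the $e_i$. All instances lie
in $L(A)$, and one of them is equivalent to the yield of $T$. Nothing is copied,
so the words of the pattern contain at most the terminals of $T_0$ and of $3h$
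copies of each $P_i$. Its size is thus at most doubly exponential.

Let $\Phi(A)$ consist of the patterns obtained from all choices of $T_0$, of the
pumps and their positions, and of the fixed numbers, within these bounds. The
choices can be listed in elementary time.
\end{proof}

\subsection{Preserving violations}

Composing the productions in a context gives a single production
\[
B(\alpha_1,\dots,\alpha_k)\leftarrow C(y_1,\dots,y_l),
\]
which we call its \emph{summary}. The \emph{shape} of the summary is obtained by
erasing all terminals. Its \emph{content} is the tuple of the $k+l$ possibly
empty words into which the variables cut $\alpha_1,\dots,\alpha_k$. For example,
$B(ay_2by_1,c)\leftarrow C(y_1,y_2)$ has the shape
$B(y_2y_1,\varepsilon)\leftarrow C(y_1,y_2)$ and the content
$(a,b,\varepsilon,c)$. Shape and content together determine the summary.

\begin{lemma}\label{lem:contents}
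One can compute in exponential time a moderate grammar that has, for each shape
$\sigma$, a nonterminal $[\sigma]$ generating the contents of the summaries of
$\cG$ with shape $\sigma$.
\end{lemma}

\begin{proof}
There are exponentially many shapes, and we add their nonterminals to $\cG$. The
shape of an empty context gets a production for the tuple of empty words.

A nonempty context consists of a production at the root, a context of some shape
$\sigma'$ below one premise, and derivation trees below the others. For each
choice of production, premise, and $\sigma'$, write down the summary of shape
$\sigma'$ whose content consists of fresh variables. Substitute its components
for the variables of the chosen premise. Keeping only the variables of the hole
gives a shape $\sigma$. Cutting at these variables gives a production for
$[\sigma]$, with $[\sigma']$ in place of the chosen premise.

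This production is non-deleting, its rank is unchanged, and dimensions at most
double. Correctness follows by induction on the depth of the hole.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:patterns}]
Apply Lemma~\ref{lem:parikh} to the grammar of Lemma~\ref{lem:contents}. Call a
summary of shape $\sigma$ \emph{basic} if its content is an instance of a pattern
in $\Phi([\sigma])$. For every summary, there is a basic one with the same shape
and equivalent content. Extend $\cG$ by adding all basic summaries as
productions. There may be infinitely many, but each is the summary of a context
of $\cG$. So the extension changes neither $L(A)$ nor the set of summaries.

Let $(w_1,\dots,w_j)$ and $v_0,\dots,v_j$ be as in the theorem. Consider the
derivation trees for $A$ in the extended grammar whose yield $(w_1',\dots,w_j')$
is equivalent to $(w_1,\dots,w_j)$ and makes $W=v_0w_1'v_1\cdots w_j'v_j$ bad.
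Let $T$ be one with as few nodes as possible. We claim that $T$ has height at
most six.

Otherwise, some branch has seven consecutive nodes $t_1,\dots,t_7$. For
$c\in\{1,2,3\}$, let $C_c$ be the context with root $t_{2c-1}$ and its hole at
$t_{2c+1}$. These contexts share no nodes, and each has at least two. We can
replace $C_c$ by a single node, labelled by a basic summary with the same shape
and equivalent content.

The content words of $C_1,C_2,C_3$ occur in $W$ as non-overlapping factors. Their
arrangement depends only on the three shapes and the rest of $T$. Replacing $C_c$
therefore just exchanges its content words for words with the same Parikh images,
and hence the same offsets. Any set of these replacements gives an equivalent
yield. By Lemma~\ref{lem:exchange}, some nonempty set of them keeps $W$ bad. The
resulting tree is smaller than $T$, a contradiction.

So $T$ has height at most six, and thus polynomially many nodes. Each node
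carries a production of $\cG$ or an instance of a pattern in some
$\Phi([\sigma])$. At each node of the second kind, leave the exponents open,
using separate variables for different nodes. The yield of $T$ then becomes a
pattern whose instances all lie in $L(A)$. It has at most doubly exponential size
and exponentially many variables. Let $\Pi(A)$ consist of the patterns obtained
in this way from all trees for $A$ of height at most six. This set is finite,
does not depend on the words $v_i$ and $w_i$, and can be computed in elementary
time.
\end{proof}

\end{document}
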